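\documentclass{article}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{R}^3_1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\At}{\widetilde{A}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arcsinh}{arcsinh}

\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\em Proof}\,:]}{\hfill{$\Box$}\endtrivlist}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title{On the uniqueness of the Riemann examples in the Lorentz-Minkowski space $\LL$}
\author{Claude}
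\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Lorentzian Riemann examples are the only properly embedded maximal surfaces of genus zero and infinite topology with lightlike boundary of mirror symmetry. We also determine the asymptotic behavior of such surfaces in finite genus, and classify those with two boundary components and an interior end.
\end{abstract}

\section{Introduction}

In the 1860s Riemann found a one-parameter family of minimal surfaces in $\R^3$ foliated by circles and lines in parallel planes. Each of them is a properly embedded planar domain, invariant under a translation and with infinitely many planar ends. After the work of L\'opez and Ros \cite{lr}, Collin \cite{collin} and Meeks and Rosenberg \cite{mr} on finite topology, Meeks, P\'erez and Ros \cite{mpr} completed the classification of properly embedded minimal planar domains. They showed that Riemann's surfaces are the only ones of infinite topology, and that they model the limit ends of every example of finite genus.

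A spacelike surface with zero mean curvature in the Lorentz-Minkowski space $\LL$ is called maximal. By Calabi's theorem \cite{calabi} the complete ones are planes, so a global theory has to allow singularities. Following Fern\'andez and L\'opez \cite{fl}, we consider maximal surfaces whose boundary consists of regular lightlike curves along which the conformal immersion folds back. They are said to have {\em lightlike boundary of mirror symmetry}, or to be {\em $^*$maximal}. The immersion extends to the double of the surface as a maxface in the sense of \cite{uy}, and by the {\em genus} we always mean that of the double. {\em Infinite topology} means that the fundamental group is not finitely generated. An end is {\em interior} if it has a representative disjoint from the boundary.

The basic examples have Weierstrass data
$$g=k\sn^2(z,k),\qquad dh=dz,\qquad |\im z|\leq K'/2,\qquad 0<k\leq 1,$$
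and we call them $\Ri_k$. They belong to the class of maximal surfaces foliated by pieces of circles, classified by L\'opez, L\'opez and Souam \cite{lls} (see also \cite{akamine,kl}). For $k<1$, the surface $\Ri_k$ is a periodic strip with infinitely many planar ends, bounded by two lightlike curves which spiral in opposite senses. Its images under isometries and dilations are the {\em Riemann examples}. The limit $\Ri_1$ has only one planar end.

The Lorentzian version of the Meeks-Rosenberg theorem was obtained in \cite{fl}. There, a properly embedded $^*$maximal surface with connected boundary is shown to be Enneper's surface or the helicoid, under an asymptotic hypothesis in the second case. Fujimori, Kawakami, Kokubu, Rossman, Umehara and Yamada \cite{fkkruy} classified the weakly complete examples of genus zero with finitely many ends, rational Gauss map and no interior ends. Maxfaces with infinitely many planar ends and other kinds of singularities appear in \cite{dhochak}. To our knowledge, no uniqueness theorem was available for $^*$maximal surfaces of infinite topology, unless one assumes the foliation by circles.

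This paper provides the Lorentzian version of the Meeks-P\'erez-Ros theorem. Uniqueness is understood up to isometries and dilations.
\begin{quote}
{\bf Theorem I:} {\em The only properly embedded $^*$maximal surfaces of genus zero and infinite topology are the Riemann examples.}

{\bf Theorem II:} {\em Let $\M$ be a properly embedded $^*$maximal surface of finite genus and infinite topology. Then $\partial\M$ has a finite even number $2m$ of components. The interior ends of $\M$ are planar, parallel and ordered by height like $\Z$. There are exactly $2m$ other ends, $m$ at the top and $m$ at the bottom, and all of them are asymptotic to the same Riemann example.}

{\bf Theorem III:} {\em The only properly embedded $^*$maximal surfaces with two boundary components and at least one interior end are the $\Ri_k$, $0<k\leq 1$.}
\end{quote}
No periodicity, curvature bound or asymptotic condition is assumed, and Theorem III makes no assumption on the genus. We do not know whether $m>1$ can occur in Theorem II.

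The Euclidean proof relies on Colding-Minicozzi theory and on the KdV hierarchy. Ours uses the conjugate maximal surface, on which each boundary curve collapses to a point. We first find, near each interior end, a straight segment joining two boundary curves. These segments force the conjugate of a limit end to be a graph over half of the universal covering of a twice punctured sphere. The maximum principle then identifies its asymptotic behavior. Embeddedness makes all the top ends travel with the same velocity, and a balancing formula rules out surfaces with limit ends on one side only. For minimal surfaces the analogous fact is the main result of \cite{mpr2}. Finally, slicing by lightlike planes shows that all the limit ends have the same flux, and an Euler characteristic count finishes the genus zero case.

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:examples} describes the surfaces $\Ri_k$. Section \ref{sec:graphs} collects the results we need on maximal graphs. In Section \ref{sec:main} we study surfaces with interior ends and prove Theorem II. Theorems I and III are proved in Section \ref{sec:uniq}.

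\section{Notations and Preliminaries}\label{sec:prelim}

We write $\LL=\{(x,t)\in\C\times\R\}$, with metric $|dx|^2-dt^2$. The Euclidean product of $\C$ is $\langle\,,\rangle$, and $\overline{\C}=\C\cup\{\infty\}$.

\begin{definition}[\cite{fl}]
Let $\M$ be a connected Riemann surface with nonempty analytic boundary, $\hat\M$ its double and $J$ the mirror involution. Let $X=(x,t):\hat\M\to\LL$ be a conformal harmonic map with $X\circ J=X$ and nowhere vanishing differential, which is a spacelike immersion off $\partial\M$. Then $X|_\M$ is called $^*$maximal. If it is a proper embedding, we identify $\M$ with $X(\M)$.
\end{definition}

We orient $\M$ so that $x$ preserves the orientation. The Weierstrass representation \cite{kobayashi} of $X$ and of its locally defined conjugate $X^*=(x^*,t^*)$ reads
\begin{equation}\label{eq:wei}
dx=\tfrac12\big(\omega+\overline{g^2\omega}\big),\quad dx^*=-\tfrac i2\big(\omega-\overline{g^2\omega}\big),\quad dt+i\,dt^*=dh=g\omega.
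\end{equation}
Here $g$ and $\omega$ are holomorphic, $\omega$ has no zeros, and $|g|<1$ on $\Int\M$. Along $\partial\M$ we have $|g|=1$ and $dh$ is real, so {\em $X^*$ is constant along each boundary curve}. Notice that $\omega=dx+i\,dx^*$ and $|dx|,|dx^*|\leq|\omega|$.

On $\Int\M$, both $X$ and $X^*$ are locally maximal graphs, with gradient $2\bar g/(1+|g|^2)$. If $t^*=u(\xi_1,\xi_2)$, where $x^*=\xi_1+i\xi_2$, then
\begin{equation}\label{eq:calabi}
dt=\frac{u_{\xi_2}\,d\xi_1-u_{\xi_1}\,d\xi_2}{\sqrt{1-|\nabla u|^2}}.
\end{equation}
The harmonic function $\langle x,e\rangle$, $|e|=1$, has no interior critical points. Hence its conjugate $\langle x^*,e\rangle$ is strictly monotone along its level curves.

From now on $\M$ is properly embedded. Each boundary curve is a lightlike curve $\Gamma(s)=(\gamma(s),s)$, $s\in\R$, with $\gamma'=1/g$. By Hopf's lemma $dg\neq0$ on $\Gamma$, so $\gamma$ is locally strictly convex. In the coordinate $h=s+iv$,
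\begin{equation}\label{eq:fold}
X=\re\Gamma(s+iv)=\Gamma(s)-\tfrac12v^2\,\Gamma''(s)+O(v^4),
\end{equation}
where $\Gamma$ is regarded as an $\R^3$-valued analytic map. Thus $\M$ is a smooth surface with boundary in $\R^3$, and $x$ maps a neighborhood of $\Gamma(s)$ homeomorphically to the outer side of $\gamma$. We call $\Gamma$ {\em positive} if $t$ increases along it for the boundary orientation, and {\em negative} otherwise.

{\em Lifts} are taken with respect to $x:\M\to\C$. Since $|dt|\leq|dx|$ and $\M$ is closed in $\LL$, the lift of a path of finite length can be continued until it meets $\partial\M$. The lift of an open set avoids $\partial\M$. Two lifts of a connected set either coincide or lie one above the other.

We shall use the following observation from \cite{fl}: {\em a lifted segment cannot contain two points of the same boundary curve}. Indeed, $|\Delta t|<|\Delta x|$ along the segment, whereas $|\Delta t|\geq|\Delta x|$ along the curve.

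\begin{lemma}\label{lem:annulus}
Let $Z$ be a connected open surface which is not simply connected, and let $p\neq q$ be points of $\overline{\C}$. Let $F:Z\to\overline{\C}$ be a local homeomorphism whose values along divergent sequences accumulate only at $p$ and $q$. Then $Z$ is an annulus and $F$ is a finite covering of $\overline{\C}-\{p,q\}$.
\end{lemma}
\begin{proof}
The set $F^{-1}\{p,q\}$ is discrete, so its complement $Z_0$ is connected. The map $F:Z_0\to\overline{\C}-\{p,q\}$ is proper, hence a finite covering, and $Z_0$ is an annulus. Removing a point from an open surface increases its first Betti number, so $Z_0=Z$.
\end{proof}

\section{Basic examples}\label{sec:examples}

Let $\sn$ be Jacobi's function of modulus $k\in\,]0,1]$, with quarter periods $K$ and $K'$. For $k=1$ we have $\sn=\tanh$, $K=\infty$ and $K'=\pi/2$. On the strip $|\im z|\leq K'/2$, punctured at the zeros of $\sn$, take $g=k\sn^2z$ and $dh=dz$. Then $|g|=1$ on the boundary and $|g|<1$ inside. The forms $\omega$ and $g^2\omega$ have no residues, so (\ref{eq:wei}) defines a $^*$maximal immersion $\Ri_k$ with $t=\re z$. The punctures are horizontal planar ends.

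\begin{lemma}\label{lem:embedded}
$\Ri_k$ is properly embedded.
\end{lemma}
\begin{proof}
Properness is clear. Write $z=s+iv$ and $\log g=\rho+i\theta$. Then
$$(g'/g)^2=4\big(k(g+1/g)-1-k^2\big),\qquad (g'/g)'=2k(g-1/g).$$
Taking imaginary parts gives $\rho_s\rho_v=-4k\sinh\rho\sin\theta$ and $\rho_{sv}=-4k\cosh\rho\sin\theta$. The curvature of the level curve $t=s$ is $\rho_s/\sinh\rho$, and these identities show that it does not depend on $v$. So the level curves are arcs of circles or lines.

Normalize $x$ to be real on the real axis, so that $x(\bar z)=\overline{x(z)}$. On $0<v\leq K'/2$, the harmonic function $\im x$ tends to zero at $v=0$, has zero normal derivative at $v=K'/2$, and is bounded away from the punctures. At a puncture $z_0$ the principal part of $x$ is $-1/(2k(z-z_0))$. By the maximum principle, $\im x>0$ for $v>0$. Hence each half of a level curve is a segment, a half line or less than a semicircle, and it stays on one side of the real axis. The level curves are therefore embedded.
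\end{proof}

Let $k<1$. Then $\Ri_k$ is invariant under the translation by $2K(v_k,1)$, where
\begin{equation}\label{eq:speed}
v_k=\frac1{2K}\int_0^{2K}k\sn^2s\,ds=\frac kK\int_0^{\pi/2}\frac{\sin^2\psi\,d\psi}{\sqrt{1-k^2\sin^2\psi}}\in\,]0,1[.
\end{equation}
The number $v_k$ is strictly increasing in $k$. Indeed, it is $k$ times a weighted mean of $\sin^2\psi$, and the weight moves towards $\pi/2$ as $k$ grows.

Integrate $dX^*$ along $\re z=K$, where $g=k/\dn^2(v,\sqrt{1-k^2})$. This shows that $X^*$ takes the value $(0,0)$ on the positive boundary curve and $(\mathbf{E}'/k,K')$ on the negative one, up to a translation. Here $\mathbf{E}'$ is the complementary complete elliptic integral of the second kind. The ratio $kK'/\mathbf{E}'$ tends to $0$ as $k\to0$ and to $1$ as $k\to1$, so it takes every value in $]0,1[$.

The map $x^*$ has period $2K$, and one simple pole in each period. By Lemma \ref{lem:annulus}, it identifies the open strip with the universal covering of $\overline{\C}-\{0,\mathbf{E}'/k\}$. So {\em the conjugate of $\Ri_k$ is the graph of a bounded periodic function on this covering.}

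\begin{lemma}\label{lem:disjoint}
Let $\Ri$ and $\Ri'$ be Riemann examples with horizontal ends and disjoint interiors. Then the vertical distance between consecutive ends is the same for both.
\end{lemma}
\begin{proof}
Suppose it is smaller for $\Ri'$. Then two ends of $\Ri'$ lie between two consecutive ends of $\Ri$. We may assume that $\Ri=\Ri_k$ and that the latter ends are $z=0$ and $z=2K$.

For small $\theta$, let $P(\theta)$ be the boundary point near $z=K+iK'/2$ at which $\gamma'=e^{i\theta}$. Put $\ell_\theta=t-\langle x,e^{i\theta}\rangle$ and $y_\theta=\langle x,ie^{i\theta}\rangle$. Let $\Lambda_\theta$ be the level plane of $\ell_\theta$ through $P(\theta)$. This plane is lightlike, and $y_\theta$ is strictly monotone along each spacelike curve in it.

\begin{quote}{\bf Claim:} {\em $\Lambda_\theta\cap\Ri$ contains two arcs from $P(\theta)$ to the ends $0$ and $2K$, along which $y_\theta$ increases to $+\infty$.}\end{quote}

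We have $d\ell_0=-\re\big((1-g)^2dz/2g\big)$. This form has a double zero at $P(0)$, from which three level arcs enter the strip. The middle one is $\re z=K$. The left one enters the rectangle $]0,K[\,\times\,]0,K'/2[$. On the bottom side of this rectangle $\ell_0>\ell_0(P(0))$. On the top and left sides $\ell_0<\ell_0(P(0))$, and the right side is a regular level arc. So the left arc ends at the puncture $0$, and $y_0=\im x\to+\infty$ along it. In the same way the right arc ends at $2K$.

For every small $\theta$, the holomorphic form with real part $d\ell_\theta$ has a double zero at $P(\theta)$ and no interior zeros, and its primitive has simple poles at the ends. So both arcs persist, and the claim follows.

The first two derivatives of $\theta\mapsto\ell_\theta(P(\theta))$ are $-y_\theta(P(\theta))$ and $\langle x(P(\theta)),e^{i\theta}\rangle$. Thus the planes $\Lambda_\theta$ determine the curve $P$. If uncountably many of them were tangent to $\partial\Ri'$, then by analyticity $\Ri$ and $\Ri'$ would share a boundary arc, and they would coincide by (\ref{eq:fold}). So we can fix a small $\theta$ for which $\Lambda=\Lambda_\theta$ is transverse to $\partial\Ri'$. Write $y=y_\theta$.

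Each of the two ends of $\Ri'$ contains a curve of $\Lambda$ which lies between the arcs of the claim for large $y$. Follow it in the direction of decreasing $y$. While in $\Int\Ri'$ it cannot meet those arcs. Nor can it reach $P(\theta)$, for then the lightlike curve $\partial\Ri$ would cross $\Int\Ri'$ transversally and the interiors would meet. So it ends on $\partial\Ri'$. We get two distinct endpoints of the $1$-manifold $\Lambda\cap\Ri'$, and $y$ increases as we leave each of them.

Since $\ell_\theta$ is strictly increasing along boundary curves, these endpoints lie on different components of $\partial\Ri'$. At one of them write $\gamma'=e^{i(\theta+\alpha)}$. By (\ref{eq:fold}), the vector $\pm(-i\gamma',0)$ points into $\Ri'$, with the plus sign if $\gamma$ turns counterclockwise. Add the multiple of $\Gamma'$ that makes it tangent to $\Lambda$. On the resulting vector,
$$dy=\pm\Big(-\cos\alpha+\frac{\sin^2\alpha}{1-\cos\alpha}\Big)=\pm1.$$
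So both boundary curves of $\Ri'$ turn counterclockwise. This is absurd, because they are mirror images in a vertical plane.
\end{proof}

\section{Some results on maximal graphs}\label{sec:graphs}

An {\em exterior graph} is a maximal graph over the complement of a disc. The next lemma is well known; see \cite{fls,hy}.

\begin{lemma}\label{lem:end}
An exterior graph is conformally a punctured disc, and $g$ extends to the puncture with $|g|<1$. Suppose that $g$ vanishes there, as can be arranged by an isometry. Then $\omega$ has a double pole without residue, and $t=a\log|x|+b+O(1/|x|)$.
\end{lemma}

The number $a$ is the {\em growth} of the end, which is {\em planar} if $a=0$. It follows that $x^*$ is single valued near the puncture, and extends to it as a local homeomorphism into $\overline{\C}$. The function $t^*-a\arg x^*$ is single valued and bounded. The period of $dt^*$ along a small positive loop around the puncture is $-2\pi a$. Disjoint exterior graphs have the same limit normal, and the upper one has the larger or equal growth.

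Consider two maximal graphs over $\{|x|\geq R\}$, possibly multivalued, whose gradients tend to zero. If their difference is single valued and bounded, then it attains its extrema on $|x|=R$. Indeed, it solves a uniformly elliptic equation in divergence form on an exterior planar domain. We refer to this as the {\em exterior maximum principle}.

\begin{lemma}\label{lem:harnack}
For every $\eta>0$ there is $\varepsilon>0$ with the following property. If $u\geq0$ is a maximal graph over the closed disc $D(x_0,3r)$ and $u(x_0)\leq\varepsilon r$, then $u\leq\eta r$ on $D(x_0,r)$.
\end{lemma}
\begin{proof}
Assume $r=1$ and $\eta<2$, and suppose that $u(x_1)>\eta$ for some $x_1\in D(x_0,1)$. Choose $c$ with $c\arcsinh(2/c)=\eta$. By the maximum principle on $D(x_1,2)-\{x_1\}$, the graph lies above the catenoid $\eta-c\arcsinh(|x-x_1|/c)$. Hence $u(x_0)\geq\eta-c\arcsinh(1/c)>0$, and any smaller $\varepsilon$ works.
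\end{proof}

The following is a local form of results in \cite{bs} and \cite[Section 5]{fl}. We include a short proof.

\begin{lemma}\label{lem:limit}
Let $u_n$ be maximal graphs over a disc $D(x_0,2d)$ converging uniformly to $u$. Suppose that $x_n\to x_0$ and $\nabla u_n(x_n)\to\xi$. If $|\xi|<1$, then $u$ is maximal near $x_0$ and the convergence is smooth there. If $|\xi|=1$, then $u(x_0+s\xi)=u(x_0)+s$ for small $|s|$.
\end{lemma}
\begin{proof}
Since $|dx|\leq|\omega_n|$, the primitive $w$ of $\omega_n$ vanishing at $x_n$ has an inverse defined on $\{|w|<d\}$. In this parameter a subsequence of the Gauss maps converges to some $g$. Either $|g|<1$, or $g$ is a constant of modulus one. By (\ref{eq:wei}), in the first case the immersions converge smoothly to a maximal immersion. In the second they converge to $(x_0,u(x_0))+\re(gw)\,(\bar g,1)$, and $\xi=\bar g$.
\end{proof}

Fix $L>0$, and let $\At$ be the universal covering of $A=\overline{\C}-\{0,L\}$. We keep the letter $x$ for the projection, and call {\em poles} the points over $\infty$. The lifts $s_j$ of $]0,L[$ divide $\At$ into {\em sheets} with one pole each. Let $\tau$ be the deck transformation obtained by crossing $]0,L[$ from the upper half plane to the lower one, and number the lifts so that $\tau(s_j)=s_{j+1}$.

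For $0<\varphi\leq L$, let $\mathcal{V}(L,\varphi)$ be the set of bounded functions $u$ on $\At$ minus the poles which are uniform limits of maximal graphs on each closed disc, and which satisfy
$$|u|\leq|x|,\qquad|u-\varphi|\leq|x-L|.$$

\begin{proposition}\label{pro:dirichlet}
Every $u\in\mathcal{V}(L,\varphi)$ is maximal off the arcs $s_j$, and the approximating graphs converge smoothly there. If $\varphi<L$ the same holds along the $s_j$, and $\mathcal{V}(L,\varphi)$ has just one element, the conjugate of a Riemann example $\lambda\Ri_k$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:limit}, through any point where the first assertion fails there passes a lightlike segment of the graph. Apply the lemma again at its endpoints. Since $u$ is locally $1$-Lipschitz, the segment continues in the same direction. As $u$ is bounded, it runs from $0$ to $L$. So it lies over some $s_j$, and $\varphi=L$.

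Let $\varphi<L$. By Section \ref{sec:examples}, the conjugate $u_0$ of a suitable $\lambda\Ri_k$ belongs to $\mathcal{V}(L,\varphi)$ and is $\tau$-invariant. Suppose that $c=\sup(u-u_0)>0$. By the exterior maximum principle, $c$ is approached at points whose projections are bounded. These projections stay away from $0$ and $L$. So a limit $u_1\in\mathcal{V}(L,\varphi)$ of translates $u\circ\tau^{j}$ is such that $u_1-u_0$ attains the maximum value $c$. By the strong maximum principle $u_1-u_0\equiv c$, which is false near $x=0$. Hence $u\leq u_0$, and in the same way $u\geq u_0$.
\end{proof}

\section{Maximal surfaces with interior ends}\label{sec:main}

Throughout this section $\M$ is a properly embedded $^*$maximal surface.

\begin{lemma}\label{lem:interior}
Let $N\subset\Int\M$ be a connected region, closed in $\M$, with compact frontier. Then $N$ is the union of a compact set and finitely many exterior graphs.
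\end{lemma}
\begin{proof}
From each point of $N$ some lifted ray reaches the frontier. Otherwise $\M$ would contain an entire graph, which would be open and closed in $\M$. Hence $|t|\leq|x|+C$ on $N$, and $x|_N$ is proper. Over the complement of a large disc it is a finite covering. Its sheets are ordered by height, so each component has only one.
\end{proof}

Thus the interior ends are punctures. Filling them in gives a Riemann surface $\Mb$, with the same boundary, in which every boundary-free closed region with compact frontier is compact. We also refer to the added points as {\em poles}.

\begin{remark}\label{re:topology}
If $\M$ has finite genus $G$ and infinite topology, then it has infinitely many interior ends. Indeed, take disjoint simple closed curves in $\Int\Mb$ which are homologically independent. Every component of their complement is noncompact, so it meets $\partial\M$. Therefore the curves do not separate the double, and there are at most $G$ of them. It follows that $\pi_1(\Mb)$ is finitely generated.
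\end{remark}

\subsection{The interior ends}

From now on $\M$ has an interior end $E_0$, and we normalize it to be horizontal. All the interior ends are then horizontal and ordered by height, and the growth is nondecreasing in this order. Extend $E_0$ to a continuous entire graph $\Pi$. Outside a compact set, $\M\cap\Pi$ coincides with $E_0$. Every boundary curve crosses $\Pi$, because $\Pi$ has sublinear growth. So {\em $\partial\M$ has finitely many components}, and for some $C$,
\begin{equation}\label{eq:cone}
|x|\leq|t|+C\quad\mbox{on }\partial\M.
\end{equation}

\begin{lemma}\label{lem:sheet}
There are $\delta,R_0>0$ such that every point $(x_0,t_0)\in\M$ with $|x_0|\geq R_0$ and $|t_0|\leq\delta|x_0|$ lies on a lift of $\{|x|\geq|x_0|\}$ to $\Int\M$. Moreover, there are only finitely many interior ends between any two.
\end{lemma}
\begin{proof}
Put $r=|x_0|$, and suppose for instance that the point is not below $E_0$. Let $r$ be so large that $E_0$ has height at least $-2\delta r$ over $r/2\leq|x|\leq2r$, and $r>2C$.

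By (\ref{eq:cone}), through any point of $\M$ with $|x|=r$ and $|t|\leq r/4$ there passes a lift of the disc of radius $r/8$ centered at its projection. If the point is not below $E_0$, then $t+2\delta r\geq0$ on that lift. Apply Lemma \ref{lem:harnack} along a chain of such discs, whose number does not depend on $r$. If $\delta$ is small, we find that the circle $|x|=r$ can be lifted for a full turn in either sense, within $|t|\leq r/4$. This holds starting at any point of $\M$ over $x_0$ between $E_0$ and the height $\delta r$.

There are finitely many such points. The monodromy $\mu$ preserves their order and fixes the point of $E_0$. Suppose that $P$ is the lowest one not fixed by $\mu$. Then $\mu(P)$ or $\mu^{-1}(P)$ lies between $E_0$ and $P$ and is not fixed either, a contradiction. So the lifted circle closes up. Along the lifts of the outward rays from it we have $|x|-|t|\geq3r/4>C$. They never meet $\partial\M$, and they form the desired graph.

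Now take two interior ends, and a large $r$ such that both are graphs over $\{|x|\geq r\}$ contained in $\{|t|\leq\delta|x|\}$. Any end between them can be continued inwards up to $|x|=r$, since it stays between them and so avoids $\partial\M$. By properness there are finitely many.
\end{proof}

Let $E$ be an interior end, a graph over $\{|x|\geq R\}$, and let $|e|=1$. Let $c(e)$ be the infimum of the numbers $c$ such that $\{\langle x,e\rangle>c\}$ has a lift agreeing with $E$ over $|x|\geq R$. We have $|c(e)|\leq R$, because $\M$ is not an entire graph. Let $H(E,e)\subset\M$ be the corresponding lift of the closed half plane $\{\langle x,e\rangle\geq c(e)\}$. By minimality its edge meets $\partial\M$. At a contact point the projected edge is tangent to $\gamma$, and $e$ is the outer normal of $\gamma$. In particular the contact points are isolated.

\begin{lemma}\label{lem:bitangent}
For each $E$ there is $e$ such that $H(E,e)$ has at least two contact points. If one such half plane is chosen for each interior end, then only finitely many of them meet a given compact subset of $\M$.
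\end{lemma}
\begin{proof}
Suppose that each $H(E,e)$ has a single contact point $P(e)$. These points lie in a compact set. Let $e_n\to e$, with $c(e_n)\to c$ and $P(e_n)\to P$. The graphs $H(E,e_n)$ converge to a lift of $\{\langle x,e\rangle\geq c\}$ which agrees with $E$ far away and has $P\in\partial\M$ on its edge. So $c=c(e)$ and $P=P(e)$. Thus $e\mapsto P(e)$ is a continuous map from the circle to a boundary curve, and composing it with the outer normal gives the identity. This is impossible, since the curve is contractible.

Suppose that two lifted open half planes have a common point. Then they agree over an unbounded convex set, so they come from the same end. Hence the chosen half planes have disjoint interiors. Each one meeting a given compact set contains a lifted unit half disc in a fixed larger compact set, which has finite projected area.
\end{proof}

The lifted segment between two consecutive contact points will be called a {\em bitangent}. It joins different boundary curves.

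\subsection{The ends of $\Mb$ and the conjugate covering}

Assume in addition that $\M$ has finite genus. Every end of $\Mb$ contains a half of some boundary curve, so there are finitely many, and $\Mb$ has finite topology. Each end therefore has a representative $U$ homeomorphic to a half strip, whose sides are halves of boundary curves. We shrink $U$ freely.

We call $U$ {\em upper} or {\em lower} according as it lies above or below $\Pi$. Along both sides of an upper end $t\to+\infty$, and along those of a lower end $t\to-\infty$. So one side is positive and the other negative. The number of boundary curves is even, say $2m$, and there are $m$ upper and $m$ lower ends. We call $U$ a {\em limit end} if it contains infinitely many poles, and a {\em cusp} otherwise.

A {\em crosscut} is a simple arc from the positive side to the negative one. Its {\em flux} is $\int dX^*\in\LL$. The isometry $X\mapsto-X$ exchanges upper and lower ends, preserves the fluxes and changes the sign of the growths. So it is enough to study upper ends.

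Cut off every end of $\Mb$ along a crosscut. Since $dX^*$ vanishes along $\partial\M$, Stokes' theorem gives
\begin{equation}\label{eq:balance}
\sum_{\rm upper}{\rm flux}-\sum_{\rm lower}{\rm flux}=\Big(0,\,-2\pi\sum a\Big).
\end{equation}
The last sum runs over the growths of the poles in the compact part. The same formula holds for the region between two crosscuts.

\begin{lemma}\label{lem:cusp}
Let $U$ be an upper cusp. Then $h$ maps $U$ conformally onto a half strip $\{\re h\geq c,\ 0\leq\im h\leq\varphi\}$, and $1/g$ converges to a constant $v(U)$ of modulus one. The flux of $U$ is $f(U)=\varphi\,(v(U),1)$, and $x/t\to v(U)$ along the sides.
\end{lemma}
\begin{proof}
We may assume that $U$ has no poles. By Lemma \ref{lem:sheet}, $t>\delta|x|$ on $U$ outside a compact set. So $t$ is a proper harmonic function on the double of $U$. This annulus is then a punctured disc on which $t$ has a logarithmic singularity, which gives the first assertion.

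In particular $g=dh/\omega$ has no zeros on $U$. In the coordinate $w=e^{\pi h/\varphi}$, the function $-\log|g|$ is positive and harmonic near infinity in the upper half plane, and vanishes on the real axis. Therefore
$$\log g=i\alpha w+i\theta_0+O(1/|w|),\qquad\alpha\geq0,\quad\theta_0\in\R.$$
Along $\im h=\varphi/2$ we have $dx=\frac12(1/g+\bar g)\,dt$. If $\alpha>0$, then $1/g\sim e^{\alpha|w|-i\theta_0}$ on this line, contradicting $t>\delta|x|$. So $\alpha=0$. Finally, $dx^*=\frac12(1/g+\bar g)\,dt^*$ along the crosscuts $t=$ const, and $\gamma'=1/g$ along the sides.
\end{proof}

Call a crosscut {\em monotone} if it avoids the poles and some $\langle x^*,e\rangle$ is strictly monotone along it. Bitangents are monotone, and so are the crosscuts $t=$ const far out in a cusp.

\begin{lemma}\label{lem:cover}
Let $Q\subset\Mb$ be a closed disc bounded by two disjoint monotone crosscuts $\sigma,\sigma'$ and two arcs of $\partial\M$. After a horizontal rigid motion, $x^*$ equals $0$ on the positive arc and $L>0$ on the negative one. Moreover, $x^*$ lifts to a homeomorphism from $Q-\partial\M$ onto the region of $\At$ between a lift of $x^*(\sigma)$ and a lift of $x^*(\sigma')$. Each of these lifts lies between two consecutive lifts of the arc $\zeta=(\R\cup\{\infty\})-[0,L]$.
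\end{lemma}
\begin{proof}
The map $x^*$ is single valued on $Q$ and constant on each arc of $\partial\M$. Elsewhere it is an orientation preserving local homeomorphism into $\overline{\C}$. By monotonicity its two boundary values are distinct, and we normalize them. The image of each open crosscut is a simple arc lying strictly between two parallel lines through $0$ and $L$. So it avoids $\zeta$.

Say that $Q$ lies to the right of $\sigma$ and to the left of $\sigma'$. In $\At$, take a lift of $x^*(\sigma')$ and a lift of $x^*(\sigma)$ far to its right. Glue the region between them to $Q-\partial\M$ along both arcs. The result is an open annulus with a local homeomorphism to $\overline{\C}$, which tends to $0$ at one end and to $L$ at the other. By Lemma \ref{lem:annulus} it is a covering of $A$. Hence the simply connected piece $Q-\partial\M$ lifts to a properly embedded region of $\At$, as stated.
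\end{proof}

\subsection{The asymptotic behavior of the limit ends}

We say that a limit end is {\em asymptotic} to a Riemann example if the following holds. When the end is translated so as to bring its $j$-th sheet back to a fixed position, it converges smoothly, as $j\to\infty$, on compact subsets of the interior of the example.

\begin{proposition}\label{pro:limitend}
Let $U$ be an upper limit end.
\begin{enumerate}[(i)]
\item Every interior end of $\M$ has growth $a\leq0$.
\item The fluxes of a divergent sequence of crosscuts of $U$ converge to a vector $f(U)=(F,\varphi)$ with $0<\varphi\leq|F|$. If all the growths vanish, then $\varphi<|F|$.
\item There is a path $\beta\subset U\cap\M$ along which $t\to+\infty$ and $x/t\to v(U)$, where $v(U)$ is a positive multiple of $F$. If $\varphi=|F|$, then $|v(U)|=1$. Otherwise $U$ is asymptotic to a rotated $\lambda\Ri_k$ with flux $f(U)$, and $|v(U)|=v_k$.
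\item There is a divergent sequence of loops $C_j\subset U$ of bounded diameter in $\R^3$. Each of them meets $\beta$ and bounds an annulus representing an interior end.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:bitangent}, $U$ contains a divergent sequence of disjoint bitangents $\sigma_n$. Apply Lemma \ref{lem:cover} to the regions between $\sigma_1$ and $\sigma_n$. The number of poles in them tends to infinity, and each lift of $\zeta$ contains one pole. So the images of the $\sigma_n$ leave every compact subset of $\At$. We can therefore identify $U-\partial\M$ with a half of $\At$, on which $\tau$ moves towards the end. The conjugate surface is a multivalued maximal graph $u=t^*$ over it.

Let $\varphi_j=\int_{s_j}du$, and let $a_j$ be the growth of the pole between $s_{j-1}$ and $s_j$. Since the graph is spacelike,
\begin{equation}\label{eq:phi}
|\varphi_j|<L,\qquad\varphi_j-\varphi_{j-1}=-2\pi a_j.
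\end{equation}
By Lemma \ref{lem:sheet}, the poles of $U$ eventually lie above any given interior end. So $a_j$ tends to the supremum of all the growths of $\M$, and by (\ref{eq:phi}) this supremum is $0$. This proves (i), and $\varphi_j$ increases to some $\varphi\leq L$. The flux of $\sigma_n$ is $(L,\varphi_j)$, where $s_j$ lies between the same two lifts of $\zeta$ as $\sigma_n$. So (ii) follows from the next claim.

\begin{quote}{\bf Claim 1:} {\em $\varphi>0$.}\end{quote}

A bitangent contains no point with $|x|\geq R_0$ and $|t|\leq\delta|x|$. Otherwise, by Lemma \ref{lem:sheet}, it would never reach $\partial\M$ in one of its two directions. Hence $\min_{\sigma_n}t\to+\infty$. Fix a large $n$ and a regular value $c$ with $\max_{\sigma_1}t<c<\min_{\sigma_n}t$, different from the heights of the planar ends between $\sigma_1$ and $\sigma_n$. The part of that region where $t\geq c$ is compact in $\Mb$. By (i), all its poles are planar, so $t$ is harmonic on it. Stokes' theorem gives $\int_{\sigma_n}dt^*=\int_{t=c}|\nabla t|>0$, which proves the claim.

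\begin{quote}{\bf Claim 2:} {\em Every subsequence of $u\circ\tau^j$ has a subsequence converging to an element of $\mathcal{V}(L,\varphi)$.}\end{quote}

Here we cut $\At$ along the lifts of $]L,+\infty]$, and take the branch of $u$ which tends to $0$ at $x=0$. Its jumps across the cuts have size $2\pi|a_j|\to0$. We have $|u|\leq|x|$, and $|u-\varphi_j|\leq|x-L|$ between the two cuts adjacent to $s_j$.

Fix $R>L$. On the part $|x-L/2|\geq R$ of the $j$-th sheet, compare $u$ with the helicoid $a_j\arg(x-L/2)$. The exterior maximum principle shows that $u$ is bounded uniformly in $j$. The claim follows from the Arzel\`a-Ascoli theorem.

\medskip

Let $C_j$ be the circle $|x^*-L/2|=R$ in the $j$-th sheet. The path $\beta$ is built by repeating two steps. First follow the segment $x^*=L/2+i\nu$ from $\nu=R$ to $\nu=-R$, crossing $s_j$. Then follow a half of $C_{j+1}$ back to $L/2+iR$. By Proposition \ref{pro:dirichlet}, the limits in Claim 2 are smooth off the $s_j$. Since $dX$ is determined by the conjugate graph, the loops $X(C_j)$ have bounded length. This proves (iv).

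Suppose that $\varphi<L$. By Proposition \ref{pro:dirichlet}, $u\circ\tau^j$ converges smoothly to the conjugate of $\lambda\Ri_k$. So $U$ is asymptotic to $\lambda\Ri_k$. The successive pieces of $\beta$ have bounded length, and the increments of $X$ along them tend to $2\lambda K(v_k,1)$. This gives (iii) in this case.

Suppose now that $\varphi=L$. Every limit in Claim 2 equals $x$ on the arcs $s_j$, and is locally $1$-Lipschitz. So Lemma \ref{lem:limit} shows that $\nabla u\to1$, that is $g\to1$, along any sequence of points approaching the midpoints of the $s_j$. Given $\varepsilon\in\,]0,1/2[$, choose $\rho>0$ such that, for large $j$,
$$|1/g-1|\leq\varepsilon\quad\mbox{on }\beta_j,$$
where $\beta_j$ is the part $|\nu|\leq\rho$ of the segment crossing $s_j$. The pieces of $\beta$ between consecutive $\beta_j$ have bounded length in $\R^3$. By (\ref{eq:calabi}), $t$ increases along $\beta_j$, say by $\Delta_j$. From $\omega=dx+i\,dx^*=(dt+i\,dt^*)/g$ we obtain on $\beta_j$
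\begin{equation}\label{eq:null}
|dx-dt|\leq\varepsilon\,dt+3|dx^*|,\qquad|\omega|\leq2(dt+|dx^*|).
\end{equation}

As in the proof of Lemma \ref{lem:limit}, each point of $\beta_j$ is the center of a disc of fixed radius for the flat metric $|\omega|$. By the Schwarz lemma, the hyperbolic length of $g(\beta_j)$ is at most a constant times $\int_{\beta_j}|\omega|$. This length tends to infinity. Indeed, $g\to1$ at the midpoint of $\beta_j$, while at its endpoints $g$ stays in a compact subset of the unit disc. Hence $\Delta_j\to\infty$.

It follows that $t\to+\infty$ along $\beta$, and that $j=o(t)$ on its $j$-th piece. Integrating (\ref{eq:null}) gives $\limsup|x/t-1|\leq\varepsilon$ along $\beta$. As $\varepsilon$ is arbitrary, $v(U)=1$.
\end{proof}

For a cusp we let $\beta$ be one of its sides. Thus every upper end has a flux $f(U)$ and a {\em velocity} $v(U)$. The latter is a positive multiple of the horizontal part of the former.

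\begin{lemma}\label{lem:velocity}
Let $U$ be an upper limit end, and $U'$ another upper end. Then the path $\beta'$ of $U'$ meets the convex hull of $C_j$ for all large $j$. In particular, $v(U')=v(U)$.
\end{lemma}
\begin{proof}
Prolong $\beta'$ backwards by a compact arc of $\M$ and the lower half of a boundary curve. For large $j$, the resulting proper curve misses the annulus bounded by $C_j$. Complete this annulus by a cone over $C_j$ contained in its convex hull. We get a proper map of the plane which, outside a compact set, is a graph of sublinear growth.

The curve goes from below this graph to above it, since $|x|\leq(1+o(1))|t|$ at both of its ends. So it meets the cone. For large $j$ this happens on $\beta'$, because the heights of the $C_j$ tend to $+\infty$. The points obtained diverge and lie at bounded distance from $\beta$, so the velocities agree.
\end{proof}

The next result contains Theorem II.

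\begin{theorem}\label{th:finitegenus}
Let $\M$ have finite genus and infinite topology. Then all its interior ends are planar, and all the $2m$ ends of $\Mb$ are limit ends. They have the same spacelike flux, and they are asymptotic to the same Riemann example.
\end{theorem}
\begin{proof}
By Remark \ref{re:topology} there is a limit end, which we may assume to be upper. So all the growths are nonpositive.

\begin{quote}{\bf Claim 1:} {\em There is also a lower limit end.}\end{quote}

Suppose that all the lower ends are cusps, and let $(F^-,\varphi^-)$ be the sum of their fluxes. These fluxes are future pointing and lightlike, so $\varphi^-\geq|F^-|$. Let $(F^+,\varphi^+)$ be the sum of the fluxes of the upper ends. By Lemma \ref{lem:velocity}, their horizontal parts all point in the same direction. Hence $\varphi^+\leq|F^+|$, with equality only if every upper flux is lightlike. Passing to the limit in (\ref{eq:balance}),
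$$F^+=F^-,\qquad\varphi^+=\varphi^-+2\pi\sum|a|.$$
So all the growths vanish and every upper flux is lightlike. This contradicts Proposition \ref{pro:limitend}, (ii), and proves the claim.

\medskip

Applying Proposition \ref{pro:limitend} to $-X$, we find that the growths are also nonnegative. So the interior ends are planar, and every limit end has spacelike flux and velocity of modulus less than one. By Lemmas \ref{lem:cusp} and \ref{lem:velocity} there are no cusps.

\begin{quote}{\bf Claim 2:} {\em All the upper ends have the same flux.}\end{quote}

Let $U$ and $U'$ be two of them. They have the same velocity, and $v_k$ is strictly increasing. So, after a rotation, they are asymptotic to $\lambda\Ri_k$ and $\lambda'\Ri_k$ with the same $k$. By Lemma \ref{lem:velocity}, each loop $C_j$ of $U$ lies at bounded distance from one of the corresponding loops of $U'$. Translate $\M$ so as to bring $C_j$ back to the origin. Along a subsequence, $U$ and $U'$ converge to translates $\Ri$ and $\Ri'$ of these two examples.

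Suppose that their interiors meet. They cannot cross, because $U$ and $U'$ are disjoint. So $\Ri=\Ri'$ by the strong maximum principle, and $\lambda=\lambda'$. If the interiors are disjoint, then $\lambda=\lambda'$ by Lemma \ref{lem:disjoint}. This proves the claim.

\medskip

In the same way all the lower ends have the same flux. By (\ref{eq:balance}) the two fluxes agree, and by Proposition \ref{pro:dirichlet} the flux determines the Riemann example.
\end{proof}

\section{The Uniqueness Theorems}\label{sec:uniq}

\begin{theorem}[Uniqueness of the Riemann examples]\label{th:riemann}
A properly embedded $^*$maximal surface of genus zero and infinite topology is a Riemann example.
\end{theorem}
\begin{proof}
The double has genus zero, so $\Mb$ is a closed disc minus $2m$ boundary points. Its boundary curves are alternately positive and negative. By Theorem \ref{th:finitegenus} the growths vanish, so $X^*$ is single valued. Moreover, the difference between its values on the two sides of an end is the same for all ends. After a normalization, $X^*=(0,0)$ on every positive boundary curve and $X^*=(L,\varphi)$ on every negative one, where $0<\varphi<L$.

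Cut off each end of $\Int\Mb$ along one of its arcs $s_j$. What remains is a disc with $2m$ open boundary arcs, each mapped homeomorphically by $x^*$ onto $]0,L[$. The disc lies to the left of the $m$ upper arcs and to the right of the $m$ lower ones. Glue the upper arcs to the lower arcs in pairs, identifying points with the same image.

We obtain a connected open surface $Z$ with $\chi(Z)=1-m$, and $x^*$ induces a local homeomorphism $Z\to\overline{\C}$. A divergent sequence in $Z$ approaches $\partial\M$, so its image accumulates only at $0$ and $L$. By Lemma \ref{lem:annulus}, $Z$ is an annulus. Hence $m=1$.

Now $\Mb$ is a strip. Apply Lemma \ref{lem:cover} to the regions between bitangents diverging in its two ends. It follows that $x^*$ identifies $\Int\Mb$ with the whole of $\At$. The function $u=t^*$ is a maximal graph with $|u|\leq|x|$ and $|u-\varphi|\leq|x-L|$, and it is bounded by the exterior maximum principle. By Proposition \ref{pro:dirichlet}, it is the conjugate of a Riemann example. The conjugate determines $X$ up to a translation, so $\M$ is that example.
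\end{proof}

For surfaces with two boundary curves, the genus is controlled by embeddedness.

\begin{lemma}\label{lem:planar}
Let $\M$ be a properly embedded $^*$maximal surface with two boundary components and an interior end. Then $\Mb$ is a strip. In particular, $\M$ has genus zero.
\end{lemma}
\begin{proof}
Using a partition of unity, choose a vector field $V=(w,1)$ on $\LL$ with $|w|\leq1$ which is tangent to both boundary curves. It is complete and transverse to $\Int\M$. Its flow identifies $\LL-\partial\M$ with $(\C-\{p_1,p_2\})\times\R$, and the projection $\pi$ onto the first factor is a local diffeomorphism on $\Int\M$.

The intersection number with $\M$ defines a homomorphism $\iota:\pi_1(\C-\{p_1,p_2\})\to\Z$. It takes the values $\pm1$ on the two generators. It vanishes on a large loop lying just above an interior end, and such a loop encircles each boundary curve once. So, up to sign, $\iota$ is the winding number of $(z-p_1)/(z-p_2)$. The associated cyclic covering $\Sigma$ is therefore the planar domain $\C-2\pi i\Z$.

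A loop in $\Int\M$ can be pushed off $\M$ along $V$, so $\iota$ vanishes on it. Hence $\pi$ lifts to a map $\Int\M\to\Sigma$. Suppose that two distinct points had the same image. They would lie on the same flow line, and the flow segment between them, closed up by a path in $\Int\M$, would have $\iota=0$. Push this loop slightly along $V$. It then meets $\M$ at least once, and always with the same sign, a contradiction. So $\Int\M$ embeds in $\Sigma$, and $\Int\Mb$ is planar.

By Lemma \ref{lem:interior}, each end of the open surface $\Int\Mb$ is adjacent to a boundary curve. So $\Mb$ has finite topology and $\M$ has finite genus. By Section \ref{sec:main}, $\Mb$ has one upper and one lower end, each adjacent to both boundary curves. Thus $\Int\Mb$ has only one end, and it is a disc.
\end{proof}

\begin{theorem}[Uniqueness with two boundary components]
A properly embedded $^*$maximal surface with two boundary components and at least one interior end is, up to isometries and dilations, one of the $\Ri_k$, $0<k\leq1$.
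\end{theorem}
\begin{proof}
By Lemma \ref{lem:planar} and Theorem \ref{th:riemann}, we may assume that $\Mb$ is a strip with a finite number $n\geq1$ of poles. Both of its ends are cusps. Their fluxes are lightlike and, by (\ref{eq:balance}), have the same horizontal part. So both equal $(L,L)$ after a rotation, and the sum of the growths is zero.

Apply Lemma \ref{lem:cover} to crosscuts far out in the two cusps. The poles $E_1,\ldots,E_n$, numbered from the lower cusp to the upper one, lie in consecutive sheets of $\At$. They are separated by arcs $s_1,\ldots,s_{n-1}$ of $\Int\M$.

\begin{quote}{\bf Claim:} {\em If $j<l$, then $E_j$ lies below $E_l$.}\end{quote}

Take $e$ such that $H=H(E_j,e)$ has two contact points. There is exactly one on each boundary curve. The function $\langle x^*,e\rangle$ is strictly monotone along the whole edge of $H$. So the images under $x^*$ of the two unbounded parts of the edge avoid $]0,L[$. Together with the pole $E_j$, these parts form an arc joining the two boundary curves and disjoint from all the $s_i$. Thus $E_l$ lies on the upper side of this arc.

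The parallel half plane $H'=H(E_l,e)$ is disjoint from $H$, so it lies on that side too. Hence it touches some boundary curve at a point $P'$ later than the contact point $P$ of $H$ with the same curve. We have $t(P')-t(P)\geq|x(P')-x(P)|$. One of the two projected half planes contains the other, and both graphs are spacelike. So either $P'$ lies above $H$, or $P$ lies below $H'$. In both cases $E_j$ lies below $E_l$, as claimed.

\medskip

The growths therefore satisfy $a_1\leq\cdots\leq a_n$, and their sum is zero. If $n\geq2$, then $a_1\leq0$ and
$$\int_{s_1}dt^*=L-2\pi a_1\geq L.$$
This is impossible, since the conjugate graph is spacelike along $s_1$. So $n=1$, and the only interior end is planar.

Now $h$ is a proper holomorphic map from $\Mb$ to a horizontal strip, and it has degree one by Lemma \ref{lem:cusp}. After a dilation we may take $z=h$ as a coordinate, with $|\im z|\leq\pi/4$. The function $g=dz/\omega$ has a double zero at the pole $z_0$ and no other zeros. It has modulus one on the boundary and at both cusps. Hence
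$$g=c\left(\frac{\sinh(z-z_0)}{\sinh(z-\bar z_0-i\pi/2)}\right)^2,\qquad|c|=1.$$
The residue of $\omega$ at $z_0$ is a nonzero multiple of $\sin(4\im z_0)$, and it must vanish. So $z_0$ is real and $g=-c\tanh^2(z-z_0)$. Up to a rotation and a translation, $\M$ is $\Ri_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{akamine} S. Akamine, {\em Causal characters of zero mean curvature surfaces of Riemann type in the Lorentz-Minkowski 3-space}. Kyushu J. Math. {\bf 71} (2017).

\bibitem{bs} R. Bartnik and L. Simon, {\em Spacelike hypersurfaces with prescribed boundary values and mean curvature}. Comm. Math. Phys. {\bf 87} (1982).

\bibitem{calabi} E. Calabi, {\em Examples of Bernstein problems for some nonlinear equations}. Proc. Sympos. Pure Math. {\bf 15} (1970).

\bibitem{collin} P. Collin, {\em Topologie et courbure des surfaces minimales proprement plong\'ees de $\R^3$}. Ann. of Math. {\bf 145} (1997).

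\bibitem{dhochak} A. Dhochak, {\em Maxfaces with infinitely many swallowtails}. arXiv:2604.17520.

\bibitem{fl} I. Fern\'andez and F. J. L\'opez, {\em On the uniqueness of the helicoid and Enneper's surface in the Lorentz-Minkowski space $\LL$}. Trans. Amer. Math. Soc. {\bf 363} (2011).

\bibitem{fls} I. Fern\'andez, F. J. L\'opez and R. Souam, {\em The space of complete embedded maximal surfaces with isolated singularities in the 3-dimensional Lorentz-Minkowski space}. Math. Ann. {\bf 332} (2005).

\bibitem{fkkruy} S. Fujimori, Y. Kawakami, M. Kokubu, W. Rossman, M. Umehara and K. Yamada, {\em Zero mean curvature entire graphs of mixed type in Lorentz-Minkowski 3-space}. arXiv:1511.07954.

\bibitem{hy} G. Hong and Y. Yuan, {\em Maximal hypersurfaces over exterior domains}. Comm. Pure Appl. Math. {\bf 74} (2021).

\bibitem{kl} S. Kaya and R. L\'opez, {\em Riemann zero mean curvature examples in Lorentz-Minkowski space}. Math. Methods Appl. Sci. {\bf 45} (2022).

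\bibitem{kobayashi} O. Kobayashi, {\em Maximal surfaces in the 3-dimensional Minkowski space $L^3$}. Tokyo J. Math. {\bf 6} (1983).

\bibitem{lls} F. J. L\'opez, R. L\'opez and R. Souam, {\em Maximal surfaces of Riemann type in Lorentz-Minkowski space $\mathbb{L}^3$}. Michigan Math. J. {\bf 47} (2000).

\bibitem{lr} F. J. L\'opez and A. Ros, {\em On embedded complete minimal surfaces of genus zero}. J. Differential Geom. {\bf 33} (1991).

\bibitem{mpr2} W. H. Meeks III, J. P\'erez and A. Ros, {\em The geometry of minimal surfaces of finite genus II; nonexistence of one limit end examples}. Invent. Math. {\bf 158} (2004).

\bibitem{mpr} W. H. Meeks III, J. P\'erez and A. Ros, {\em Properly embedded minimal planar domains}. Ann. of Math. {\bf 181} (2015).

\bibitem{mr} W. H. Meeks III and H. Rosenberg, {\em The uniqueness of the helicoid}. Ann. of Math. {\bf 161} (2005).

\bibitem{uy} M. Umehara and K. Yamada, {\em Maximal surfaces with singularities in Minkowski space}. Hokkaido Math. J. {\bf 35} (2006).

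\end{thebibliography}

\end{document}
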